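\documentclass[twoside,a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}
\title[A computer-free entropy bound]{A computer-free proof of the first entropy bound for the R\"ossler system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilczak, Serrano and Barrio gave a computer-assisted proof of $86$ lower bounds for the topological entropy of a Poincar\'e map of the R\"ossler system, on consecutive intervals of a parameter $a\in[0.12,0.3659]$. We prove the first bound, on the whole of its interval $[0.12,0.205347]$, by differential inequalities. No trajectory is integrated numerically and no trapping region is needed. This is only a part of their theorem: we do not recover the other $85$ bounds.
\end{abstract}
\maketitle

\section{Introduction.}

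A standard way to bound topological entropy from below is to find a subshift among the factors of a system. For a differential equation this requires control of a return map, which usually comes from a computer. We consider the R\"ossler system \cite{R}
\begin{equation}\label{eq:R}
\dot x=-y-z,\qquad \dot y=x+ay,\qquad \dot z=b+z(x-c),\qquad b=0.2,\quad c=15,
\end{equation}
and its return map $P_a$ to $\Pi=\{y=0,\ x<0\}$, with coordinates $(x,z)$.

Wilczak, Serrano and Barrio \cite[Theorem~6 and Table~2]{WSB} proved that for $a\in[0.12,0.3659]$ the map $P_a$ has an invariant set in
\[
\mathcal T=[-30.53,-3]\times[0.004,0.011]
\]
which factors onto a subshift of finite type. The number of symbols rises from $2$ to $13$, and the entropy bound rises from $\log_2\frac{1+\sqrt5}2$ to $\log_212$. Their proof validates a trapping region on about $36$ million boxes and then checks covering relations, a method that Zgliczy\'nski \cite{Z} applied to the R\"ossler system at the classical parameters. Caby's recent work on SRB measures \cite{Ca} is also computer-assisted. Igra \cite{I} proved chaos analytically, under the hypothesis that the flow has a certain heteroclinic knot. We know of no earlier computer-free proof of chaos for the R\"ossler system at explicit parameter values.

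We set out to simplify the proof of the whole theorem of \cite{WSB}, and we fall short of that. \emph{We prove its first row, $0.12\le a\le0.205347$, with the same region, transition matrix and entropy bound. We do not prove the other rows, nor the growth to $13$ symbols.} The first row covers about $35\%$ of the parameter range.

The choice of transition matrix comes from \cite{WSB}, but no result of that paper is used. The last step is the path-stretching argument of Kennedy and Yorke \cite{KY} and of Papini and Zanolin \cite{PZ}, which we include. Our contribution is the analysis of the flow. It consists of comparison with the linear flow, two Riccati inequalities and a Lyapunov function. The decimal constants come from evaluating elementary functions by hand and rounding in the safe direction. They can be checked with a pocket calculator.

Section~\ref{sec:toy} explains the mechanism on a solvable model. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}.

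\section{Toy model -- a single pulse.}\label{sec:toy}

While $x<15$ and $z$ is small, the point $(x,y)$ spirals outwards almost linearly. If $u=x-15$ stays positive long enough, $z$ makes a short pulse. Dropping $y$ and $b$ gives the classical integrable system $\dot u=-z$, $\dot z=uz$. It preserves $U=\sqrt{u^2+2z}$, and $\theta=-u/U$ equals $\tanh(Ut/2)$. So a pulse carries $x$ from $15+U$ to $15-U$: it reflects a large turn of the spiral into a small one. This is what folds the return map.

The model suggests using, for the full system, the variables
\begin{gather*}
u=x-15,\quad v=-y,\quad W=z+\tfrac12u^2,\quad U=\sqrt{2W},\quad E=W+\tfrac12y^2,\\
\theta=-u/U,\quad q=1-\theta,\quad X=15-U,\quad d=2\ln\frac2{1+\theta}.
\end{gather*}
In the model, $X$ is the value of $x$ after the pulse and $d=\int_t^\infty(x-X)$. The half-space $z>0$ is forward invariant for \eqref{eq:R}, and there we have the exact identities
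\begin{gather}
\dot W=uv+b,\qquad \dot E=b+y(15+ay),\qquad \dot y=X+ay+qU,\label{eq:WE}\\
\dot U=\theta y+\frac bU,\qquad \dot\theta=(1-\theta^2)\Big(\frac U2+\frac yU\Big)-\frac{b\theta}{U^2},\label{eq:Ut}\\
\dot d=-q\Big(U+\frac{2y}U\Big)+\beta,\qquad \beta=\frac{2b\theta}{(1+\theta)U^2}\le\frac b{U^2}.\label{eq:d}
\end{gather}
Since $q=2(1-e^{-d/2})$, we have $d/q\le1+d/4+d^2/48$. Hence
\begin{equation}\label{eq:L}
\int_0^{d}\frac{\delta\,\mathrm d\delta}{2(1-e^{-\delta/2})}\le L(d):=d+\frac{d^2}8+\frac{d^3}{144}.
\end{equation}

\section{The main results.}\label{sec:main}

From now on $0.12\le a\le0.206$. Put
\[
\alpha=a/2,\qquad \omega=\sqrt{1-\alpha^2},\qquad \lambda=e^{\pi a/\omega}\in[1.4588,1.917].
\]
The number $\lambda$ is the growth factor of the linear spiral over one turn. On $\Pi$ we use the coordinate $\sigma=\sqrt\lambda\,|x|$, and we write $\sigma'=\sigma\circ P_a$. Let
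\[
\mathcal R=\{9\le\sigma\le26.7,\ 0.004\le z\le0.011\}\subset\mathcal T.
\]

\subsection{The return map and its fold.}

\begin{theorem}\label{thm:return}
The map $P_a$ is defined and continuous on $\mathcal R$. If $p\in\mathcal R$ and $9\le\sigma'(p)\le26.7$, then $P_a(p)\in\mathcal R$.
\end{theorem}

The proof also constructs a continuous function $s$ on $\mathcal R$, a slight correction of $\sigma$, with
\begin{equation}\label{eq:s}
\sigma\le s\le\sigma+0.04,\qquad s\le\sigma+0.035\ \text{ if }\sigma\le18.
\end{equation}

\begin{theorem}\label{thm:fold}
Let $s_0=17.965/\lambda-0.03$, and let $s_2$ be given by the row of Table~\ref{tab:main} that contains $\lambda$. The following hold in $\mathcal R$.
\begin{enumerate}
\item[(i)] If $s=s_0$, then $\sigma'\le17.965$.
\item[(ii)] If $s=18$, then $\sigma'\ge16.69\lambda>s_2$.
\item[(iii)] Every path from $\{s=18\}$ to $\{s=s_2\}$ contains a point with $\sigma'\le\lambda\bar A\le s_0-0.035$.
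\end{enumerate}
\end{theorem}

\begin{table}[htbp]\centering\small
\begin{tabular}{c|c|c|c||c|c|c|c|c|c}
row&$\lambda$&$s_2$&$\bar A$&$K$&$U_*$&$u_*$&$\ell_*$&$d_0$&$\bar N$\\\hline
1&$[1.4588,1.464]$&24.34&8.33&38.7&9.16&6.36&28.0&3.757&1.16\\
2&$[1.464,1.478]$&24.43&8.17&41.5&9.24&6.30&29.8&3.677&1.10\\
3&$[1.478,1.515]$&24.66&7.78&49.7&9.43&6.12&34.5&3.481&0.965\\
4&$[1.515,1.6]$&25.28&6.86&81&9.90&5.50&49.7&3.009&0.685\\
5&$[1.6,1.917]$&26.7&4.76&27.2&11.08&2.00&127&1.785&0.226
\end{tabular}
\vskip\baselineskip
\caption{Constants for Theorem~\ref{thm:fold}. The last six columns are used in Section~\ref{sec:strong}.}\label{tab:main}
\end{table}

The inequalities $16.69\lambda>s_2$ and $\lambda\bar A\le s_0-0.035$ need only be checked at the left and the right end of each $\lambda$-interval, respectively.

\subsection{Symbolic dynamics and topological entropy.}
Let $M=\left[\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right]$, and let $\Sigma_M$ be the set of sequences $(c_n)\in\{1,2\}^{\mathbb Z}$ with $M_{c_nc_{n+1}}=1$ for all $n$.

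\begin{theorem}\label{thm:main}
For every $a\in[0.12,0.206]$ there are a compact set $\mathcal H_a\subset\mathcal T$ with $P_a(\mathcal H_a)=\mathcal H_a$ and a continuous surjection $\mathcal H_a\to\Sigma_M$ that intertwines $P_a$ with the shift. Consequently
\[
h_{top}(P_a|_{\mathcal H_a})\ge\log_2\frac{1+\sqrt5}2>0.69424.
\]
\end{theorem}

The consequence uses two standard facts \cite[Sections~3.1--3.2]{KH}. A continuous factor of a compact system has no larger entropy, and the entropy of $\Sigma_M$ is the logarithm of the spectral radius of $M$.

\section{Proofs of main results.}\label{sec:proofs}

\subsection{The linear flow.}
The solution of $\dot x=-y$, $\dot y=x+ay$ through $(1,0)$ is
\[
C(t)=e^{\alpha t}\Big(\cos\omega t-\frac\alpha\omega\sin\omega t\Big),\qquad S(t)=\frac{e^{\alpha t}}\omega\sin\omega t .
\]
We have $\dot C=-S$ and $\dot S(t)=e^{at}C(-t)$. Put $r_0=\omega^{-1}\arccos\alpha\in[1.47,1.52]$. Then $C(r_0)=0$ and $C\ge0$ on $[-1.63,r_0]$. For $0\le t\le\pi/\omega$,
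\[
C(\pm t)\le1,\qquad |S(-t)|\le\min(t,0.92),\qquad 0\le S(t)\le\min(1.02t,1.2).
\]
Since $\partial_aC(t)=-\int_0^tS(t-t')S(t')\,\mathrm dt'$, the value $C(t)$ increases with $a$ for $-\pi<t<0$ and decreases for $0<t<\pi$. If a linear solution $(x_L,y_L)$ agrees with $(x,y)$ at time $t_0$, then
\begin{equation}\label{eq:voc}
(x,y)(t)=(x_L,y_L)(t)-\int_{t_0}^t(C,S)(t-t')\,z(t')\,\mathrm dt'.
\end{equation}

Write $(x,y)=A\,(C(\varphi),S(\varphi))$, and call $A>0$ the \emph{amplitude} and $\varphi$ the \emph{phase}. Along any curve with $\dot x=-y+e_1$ and $\dot y=x+ay+e_2$,
\begin{equation}\label{eq:amp}
A\dot A=e^{-a\varphi}\big((x+ay)e_1+ye_2\big).
\end{equation}
For \eqref{eq:R} we obtain
\begin{equation}\label{eq:Aphi}
\dot A=-e^{-a\varphi}z\dot y/A=-zC(-\varphi),\qquad \dot\varphi=1+e^{-a\varphi}zy/A^2 .
\end{equation}
An orbit leaves $\Pi$ with $\varphi=-\pi/\omega$ and $A=\sigma$. If it returns at time $T$, then $\varphi(T)=\pi/\omega$ and $\sigma'=\lambda A(T)$.

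\subsection{Proof of Theorem~\ref{thm:return}.}

\textbf{Step 1: the function $s$.} While $\varphi<-r_0$ we have $\dot y<0$, so $x<av$ and $A$ increases. As long as $A\le\sigma+0.04$, we have $v\le0.92A$ and $x<5.1$. Hence $z\le0.021$ and $\dot\varphi>0.99$. If $\sigma\le18$, the same argument gives $z\le0.018$. Integrating $A\dot A\le\lambda z\dot v$ bounds the growth of $A$ by $0.038$, and by $0.032$ if $\sigma\le18$.

So the orbit reaches $\varphi=-r_0$ transversally. Let $s$ be its amplitude there. This function is continuous and satisfies \eqref{eq:s}. Shift time so that this happens at $t=-r_0$, and put
\[
(x_L,y_L)=s\,(C,S),\qquad u_L=x_L-15,\qquad D=y_L-y.
\]
The argument also shows that $z(-r_0)\le b/|u_L(-r_0)|\le0.021$.

\textbf{Step 2: the interval $[-r_0,0]$.} Here \eqref{eq:voc} gives $x\le x_L$ and $D\ge0$. With $E_L=(u_L^2+y_L^2)/2$,
\[
\tfrac{\mathrm d}{\mathrm dt}(E-E_L)=b-D\,\big(15+a(y+y_L)\big).
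\]
The bracket lies in $[0,15]$ as long as $|y|\le30$. During that time
\begin{equation}\label{eq:E}
b(t+r_0)-15\int_{-r_0}^tD\ \le\ E-E_L\ \le\ 0.33 .
\end{equation}
The function $E_L$ decreases and $2E_L(-r_0)<831$. So $|y|<29$, and \eqref{eq:E} holds on all of $[-r_0,0]$. In particular $E(0)\le(s-15)^2/2+0.33\le69.25$.

\textbf{Step 3: crossing $y=0$.} The function $F=E+v/8$ satisfies $F(0)\le70.8$. While $y\le0$ and $F\le70.8$, we have $U\le11.9$ and $x\ge X\ge3.1$. Thus $\dot F\le b-x/8<-0.18$. Since $F\ge0$, the coordinate $y$ has a first zero $\tau\ge0$. It is transversal, and
\begin{equation}\label{eq:U}
U\le11.9\ \text{ on }[0,\tau],\qquad U(\tau)<3.3\ \text{ if }s=18 .
\end{equation}

By \eqref{eq:voc}, $y$ has a next zero $T<\tau+\pi/\omega$. If $x(T)=0$, then $\dot y(T)=0$ and $\ddot y(T)=-z<0$. This would make $y$ negative just before $T$, which is false. So $x(T)<0$, the return is transversal, and $P_a$ is continuous. On $[\tau,T]$ the function $u$ decreases. The function $y$ has a single maximum there, because $\ddot y<0$ whenever $\dot y=0$.

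\textbf{Step 4: the height at the return.} Suppose $9\le\sigma'\le26.7$, so that $\xi=|x(T)|\in[6,30]$. By \eqref{eq:voc}, $y(T-r)\le\xi r$. Then \eqref{eq:Ut} gives
\[
U(T-r)\ge15+\xi(1-r^2/2)-r/75>15\qquad(0\le r\le1.35).
\]
By \eqref{eq:U}, this window lies inside $[\tau,T]$. On it $\theta>0$, because $U$ stays below $12$ while $\theta\le0$.

On the window $\dot\theta\ge7.5(1-\theta^2)-0.001$, so $\theta\ge0.99$ for $r\le0.8$. For these $r$ we have $u\le-18.8$ and $z=U^2(1-\theta^2)/2\le21$. Therefore
\[
z(T)\le21e^{-15}+b/18.8<0.011.
\]
Finally, $u\ge-45$ on the window, so $z(T)\ge b(1-e^{-60})/45>0.004$. \qed

\subsection{Proof of Theorem~\ref{thm:fold}, parts (i) and (ii).}

\textbf{Part (i).} Here $9.34\le s\le12.29$. After time $-r_0$ the amplitude decreases until $y$ reaches its maximum. During that time $z\le0.08$, $A\ge9$ and $|\dot x|\le15$. So $x$ needs time at least $8/15$ to fall from $8$ to $0$, and afterwards $z<0.03$. While $y$ falls from its maximum to $0$, we have $x<0$, and \eqref{eq:Aphi} increases $A$ by less than $0.03$. Hence $\sigma'\le\lambda(s_0+0.03)=17.965$.

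\medskip
For the remaining parts we need a majorant of $z$. Put
\[
\Gamma(r)=\int_0^rC(-t)\,\mathrm dt=a-aC(-r)-S(-r),\qquad f(r)=f_s(r)=s\Gamma(r)-15r .
\]
The function $f$ is concave, and $f'(r)=u_L(-r)$. Let $\bar z$ solve $\dot{\bar z}=b+u_L\bar z$ with $\bar z(-r_0)=b/|u_L(-r_0)|$. Then $z\le\bar z$ on $[-r_0,0]$, and
\begin{equation}\label{eq:zbar}
e^{f(r)}\bar z(-r)=e^{f(r')}\bar z(-r')+b\int_r^{r'}e^f\qquad(r\le r').
\end{equation}
The function $\bar z$ increases with $t$, since $\dot{\bar z}=0$ forces $\ddot{\bar z}>0$. In particular $\bar z\le b/|u_L|$ wherever $u_L<0$. By comparison, $\bar z$ also increases with $a$.

\medskip
\textbf{Part (ii).} Let $s=18$ and $I_j=[0.2(j-1),0.2j]$. Let $g(t)=\int_0^t(17.82\,C-15)$, taken at $a=0.12$. Take $f$ and the weight $C(-t)$ at $a=0.206$. We have these upper bounds:
\[
\begin{array}{c|ccccccc}
j&1&2&3&4&5&6&7\\\hline
\int_{I_j}e^f&0.274&0.459&0.626&0.622&0.409&0.165&0.039\\
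R_j\ge\int_{I_j}e^{g(t)}C(-t)\,\mathrm dt&0.267&0.414&0.498&0.409&0.202&0.054&0.007\\
n_j\ge\int_0^{0.2j}e^{-g}&0.159&0.256&0.330&0.413&0.570&1.16&5.9
\end{array}
\]
The first two rows have integrands $e^h$ with $h$ concave. Replacing $h$ by its tangent at the midpoint $t_j$ gives the bound $0.2\,e^{h(t_j)}\sinh k/k$, where $k=0.1|h'(t_j)|$. The last row is the trapezoid rule for a convex function.

Since $\bar z(-1.4)\le0.019$, formula \eqref{eq:zbar} bounds $\bar z$ at $t=0,-0.2,-0.4,-0.6$ by $0.52$, $0.262$, $0.136$, $0.077$. On $[-0.6,0]$ the function $\bar z$ is convex, so its integral is at most $0.14$. Before $\tau$ we have $\varphi\le t$, so $C(-\varphi)\le\cos t$ for $t\le0$. Thus $A$ loses at most
\[
0.14+0.077(1-\sin0.6)<0.174
\]
on $[-r_0,0]$. Using \eqref{eq:voc} and the monotonicity of $\bar z$, we also get $D(0)\le0.118$ and $\dot y\ge17.7$ on $[0,\tau]$. So $\tau\le0.0067$, and $z\le0.532$ on $[0,\tau]$. It follows that $x_0=x(\tau)\in[17.82,18]$.

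Now count time from $\tau$. We have $\varphi\ge t$, and $x\le x_0C(t)$ for $t\le1.4$. Hence
\[
A(T)\ge x_0-\int z(t)\max(C(-t),0)\,\mathrm dt .
\]
The weight vanishes for $t\ge1.69$. On $[1.4,1.69]$ it is below $0.25$ and $z\le0.05$, so this part contributes at most $0.004$. On $[0,1.4]$, bound $z$ by the solution of $\dot z=b+(x_0C-15)z$ with $z(0)=0.532$. For $x_0=17.82$ the whole integral is then at most
\[
\sum_jR_j(0.532+bn_j)+0.004<1.129 .
\]
The $x_0$-derivative of the majorizing integral is at most
\[
e^{0.18}\sum_j\min(0.2j,1)R_j(0.532+bn_j)<0.83 .
\]
So $x_0=17.82$ is the worst case, and $A(T)>16.69$. \qed

\subsection{Proof of Theorem~\ref{thm:fold}, part (iii).}\label{sec:strong}
We show that a strong pulse has large $U$, that large $U$ forces the pulse to be well advanced at time $\tau$, and that such a pulse ends at small amplitude.

Fix a row of Table~\ref{tab:main}. Put $(\bar a,r_1)=(0.15,0)$ in rows 1--4 and $(\bar a,r_1)=(0.206,0.2)$ in row 5. Then $a\le\bar a$. Let $r_*$ be the maximum point of $f_s$, and put
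\[
v_*=s|S(-r_*)|,\qquad \ell(s,a)=b\sqrt{2\pi/v_*}\;e^{f(r_*)} .
\]
The function $-f''(r)=s|S(-r)|$ is concave on $[0,1.62]$, vanishes at $0$ and increases on $[0,r_0]$. Therefore, for $h\ge0$ and arguments in these ranges,
\begin{gather}
f(r_*+h)\le f(r_*)-\tfrac12v_*h^2,\qquad f(r_*-h)\le f(r_*)-\tfrac13v_*h^2,\label{eq:up}\\
f(r_*+h)+f(r_*-h)\ge2f(r_*)-v_*h^2 .\label{eq:low}
\end{gather}

\begin{lemma}\label{lem:before}
If $s=s_2$, then at time $-r_1$ we have $u>0$ and $z\le K$. In rows 1--4 we also have $U\ge U_*$ and $v\le1.33$. In row 5 we have $W\ge58.8$ and $5.19\le v\le5.72$.
\end{lemma}

\begin{proof}
We bound $z$ by the function $\bar z$ belonging to $\bar a$. For the pair $(s_2,\bar a)$ one has $v_*\ge18.2$, $r_0-r_*\ge0.46$ and $r_*-r_1\le1$. Integrating the Gaussians \eqref{eq:up} in \eqref{eq:zbar} gives
\[
\bar z(-r_*)\le0.062,\qquad \bar z(-r_1)\le1.14\,\ell(s_2,\bar a)\,e^{-f(r_1)}\le K .
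\]
Here $1.14$ covers the factor $\frac12(1+\sqrt{3/2})$ and the initial value of $\bar z$.

Let $\psi(r)=\min\big(8.5r,\ 3.825+3.7(r-0.45)\big)$. The inequality $f(r_1+r)-f(r_1)\ge\psi(r)$ holds at $r=0.45$ and at $r=r_*-r_1$. By concavity it holds on $[0,r_*-r_1]$. Moreover $Ke^{-\psi(1)}>0.062$ and $u_L(-r_1-1.25)<-5.9$. Consequently $z(-r_1-r)$ is at most
\[
Ke^{-\psi(r)}\ \text{ on }[0,1],\qquad 0.062\ \text{ on }[1,1.25],\qquad 0.034\ \text{ on }[1.25,1.52].
\]
Insert this in \eqref{eq:voc}, using $C\le1$, $S(r)\le1.02r$ and $1-C(r)\le0.51r^2$. At time $-r_1$ we get
\[
u_L-u\le0.1203K+0.025,\quad D\le0.016K+0.031,\quad J:=\int_{-r_0}^{-r_1}D\le0.00234K+0.02 .
\]
The first bound gives $u>0$. By \eqref{eq:E},
\[
W\ge\tfrac12u_L^2+b(1.47-r_1)-15J-|y_L|D-\tfrac12D^2 .
\]
In rows 1--4 we have $u_L=s_2-15$ and $y_L=0$. In row 5 we have $u_L\ge11.17$ and $5.19\le|y_L|\le5.25$. The claims follow.
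\end{proof}

\begin{lemma}\label{lem:height}
If $U(\tau)=U_*$, then $u(\tau)<u_*$.
\end{lemma}

\begin{proof}
Suppose $u(\tau)\ge u_*$. For $0\le r\le1.62$ put $w(r)=u(\tau)+\int_{\tau-r}^\tau z$. Since $v\ge0$ before $\tau$, we have $u(\tau-r)\le w(r)$. Hence $w''\ge-b-ww'$, and integration gives
\[
w'\ge\tfrac12(V^2-w^2),\qquad V:=\sqrt{U_*^2-0.65}.
\]
Therefore $w\ge V-\gamma$, where $\gamma(r)=V-V\tanh\big(Vr/2+\artanh(u_*/V)\big)$. By direct integration and \eqref{eq:L},
\[
\int_0^\infty\gamma=\delta:=2\ln\frac{2V}{V+u_*},\qquad \int_0^\infty r\gamma(r)\,\mathrm dr\le\frac{L(\delta)}V .
\]

Put $s'=15+V$ and $\varepsilon=\delta/s'$, so that $\varepsilon<0.05$. Apply \eqref{eq:voc} backwards from $\tau$ and integrate by parts. For $r\ge\varepsilon$,
\begin{align*}
\int_{\tau-r}^\tau u&=15\Gamma(r)-15r+\int_0^r\Gamma'(r-r')\,w(r')\,\mathrm dr'\\
&\ge s'\Gamma(r)-\delta\Gamma'(r)-15r-L(\delta)/V\\
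&\ge f_{s'}(r-\varepsilon)-15\varepsilon-L(\delta)/V .
\end{align*}
The first inequality uses $0\le\Gamma'(r-r')\le\Gamma'(r)+r'$. The second uses the concavity of $\Gamma$.

The equation for $z$ gives $z(\tau)\ge b\int_0^{1.62}\exp\big(\int_{\tau-r}^\tau u\big)\,\mathrm dr$. Replacing $a$ by $0.12$ only decreases $f_{s'}$. For $(s',0.12)$ one has $(1.57-r_*)\sqrt{v_*}>2.6$. So \eqref{eq:low} and the inequality of arithmetic and geometric means give
\[
b\int_0^{1.57}e^{f_{s'}}\ge0.99\,\ell(s',0.12)\ge0.99\,\ell_*.
\]
We conclude that
\[
\tfrac12(U_*^2-u_*^2)\ge z(\tau)\ge0.99\,\ell_*\,e^{-15\varepsilon-L(\delta)/V}.
\]
In the five rows the left side is below $21.73$, $22.85$, $25.74$, $33.89$, $59.39$. The right side is above $21.76$, $22.93$, $25.85$, $34.4$, $61.4$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:after}
Suppose that $U\ge m\ge9$ on $[\tau,T]$ and $d(\tau)\le d_0\le3.8$. Let $\bar N>0$ satisfy
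\begin{equation}\label{eq:N}
(m-a)\bar N+\frac{2\bar N^2}{d_0+0.01}\ \ge\ \frac{d_0^2}2+\frac{15-m}m\,L(d_0)+0.065 .
\end{equation}
Then $A(T)^2\le X(\tau)^2+30\bar N+0.45$, provided the right side is at most $72$.
\end{lemma}

\begin{proof}
Let $B$ and $\phi$ be the amplitude and phase of the point $(X,y)$. Then $B(\tau)=X(\tau)$ and $B(T)\ge A(T)$. We work on an interval $[\tau,t]$ on which $B\le8.5$, and all integrals are over it. There $y\le10.2$ and $U\le27$. By \eqref{eq:d}, $\int\max(\beta,0)\le0.008$. So $d<4$ and $\int q\le(d_0+0.01)/m$. Put $N=\int qy$.

By \eqref{eq:WE}, \eqref{eq:Ut} and \eqref{eq:amp},
\[
B\dot B=e^{-a\phi}\big(qy(15+ay)+bq-b\dot y/U\big).
\]
Here $ay\le15a\phi e^{\alpha\phi}\le15(e^{a\phi}-1)$. Also $U>15$ whenever $\dot y<0$. Since $y$ has a single maximum,
\begin{equation}\label{eq:B}
B(t)^2\le X(\tau)^2+30N+2b\,\frac{3.81}9+2b\,\frac{10.2}{15}\le X(\tau)^2+30N+0.45 .
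\end{equation}

To bound $N$ we use the Lyapunov function $G=yd+d^2/2\ge0$. By \eqref{eq:WE} and \eqref{eq:d},
\[
\dot G=-qy\Big(U+\frac{2y}U\Big)+yd\Big(a-\frac{2q}U\Big)+dX+(y+d)\beta .
\]
We estimate the last three terms.
\begin{itemize}
\item Since $d-q\le qd/3$ and $a/3\le2/U$, the second term is at most $aqy$.
\item The function $\beta$ is positive only when $\theta>0$. Then $d$ and $d/q$ are below $1.39$, and $y\beta\le2b\dot U/U^2$. Hence $\int(y+d)\beta\le2b/9+0.012$.
\item Multiplying \eqref{eq:d} by $d/q$ and using \eqref{eq:L} gives $\int d\le(L(d_0)+0.012)/m$. Also $X\le15-m$.
\end{itemize}
Since $U+2y/U\ge m+2y/m$, integration shows that $(m-a)N+\frac2m\int qy^2$ is at most the right side of \eqref{eq:N}. By the Cauchy--Schwarz inequality, $\int qy^2\ge mN^2/(d_0+0.01)$. So $N\le\bar N$. Now \eqref{eq:B} gives $B(t)^2\le72<8.5^2$, and the argument continues up to $t=T$.
\end{proof}

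We now prove (iii). Consider the endpoint of the path where $s=s_2$. Let $\hat t$ be the first time after $-r_1$ at which $u=0$ or $y=0$, and put $\hat v=v(\hat t)$. On $[-r_1,\hat t]$ the functions $W$, $y$ and $z$ increase. By \eqref{eq:E} and \eqref{eq:U}, $U\le11.9$ on $[-r_1,\tau]$.

\textbf{Step 1: the state at time $\hat t$.} In rows 1--4, Lemma~\ref{lem:before} gives $U(\hat t)\ge U_*$ and $\hat v\le1.5$.

In row 5, at time $-r_1$ we have $u\ge7.9$ and $\theta\le-0.733$. On $[-r_1,\hat t]$ the function $u$ is concave and $\dot y\le26.9$. Hence, for $0\le t\le h:=(5.19-\hat v)/26.9$,
\[
u(-r_1+t)\ge7.9(1-t/h),\qquad v(-r_1+t)\ge5.19-26.9t .
\]
Integrating $\dot W\ge uv$ gives, provided $\hat v\le5.19$,
\begin{equation}\label{eq:gain}
W(\hat t)\ge58.8+\frac{7.9\,(5.19-\hat v)(10.38+\hat v)}{6\cdot26.9}.
\end{equation}
If $\hat v=0$, this yields $U(\hat t)\ge11.08=U_*$.

If $\hat v>0$, then $\theta$ has run through $[-0.733,0]$. On that range $\dot\theta\le1.001(1-\theta^2)U/2$ and $\dot y\ge13.82+U|\theta|$. Therefore
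\[
\hat v\le5.72-\frac1{1.001}\int_0^{0.733}\frac{2\cdot13.82/11.9+2\eta}{1-\eta^2}\,\mathrm d\eta<2.8 .
\]
Now \eqref{eq:gain} gives $X(\hat t)\le4.02$. If $\hat v\le1.5$, it gives $X(\hat t)\le3.96$.

\textbf{Step 2: the case $\hat v=0$.} Here $U(\tau)\ge U_*$ at this end of the path, while $U(\tau)<3.3$ at the other end. So the path contains a point with $U(\tau)=U_*$. For its orbit, Lemma~\ref{lem:height} gives $\theta(\tau)\ge-u_*/U_*\ge-0.695$. Hence $d(\tau)\le d_0$, with $d_0$ from Table~\ref{tab:main}.

We claim that $U\ge m:=U_*-0.12$ on $[\tau,T]$. The function $U$ can decrease only while $\theta<0$. During that time, and as long as $U\ge m$, the quantity $\artanh|\theta|$ falls from at most $0.858$ at rate at least $m/2$. Also $y(\tau+t)\le1.02\cdot21.4\,t$ by \eqref{eq:voc}. So $U$ loses at most
\[
1.02\cdot21.4\cdot\frac{2\cdot0.858^3}{3m^2}<0.12,
\]
which proves the claim.

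The tabulated $\bar N$ satisfies \eqref{eq:N} with $a=\bar a$. Lemma~\ref{lem:after} gives
\[
A(T)^2\le(15-U_*)^2+30\bar N+0.45\le\bar A^2 .
\]

\textbf{Step 3: the case $\hat v>0$.} We show that the endpoint itself satisfies $A(T)\le\bar A$. On $[\hat t,\tau]$ we have $\theta\ge0$, $\dot\theta\le5.95$ and $2.5\le\dot y\le15$. Thus $q(\hat t+t)\ge1-5.95t$ and $v(\hat t+t)\ge\hat v-15t$. It follows that
\[
30\int_{\hat t}^\tau qv\ge\hat v^2-0.133\,\hat v^3,\qquad 2a\int_{\hat t}^\tau y^2\le0.055\,\hat v^3 .
\]
The identity $\frac{\mathrm d}{\mathrm dt}(X^2+y^2)=30qy+2ay^2-2bX/U$ then gives
\[
X(\tau)^2\le X(\hat t)^2+0.19\,\hat v^3 .
\]
After $\tau$ the function $U$ increases, so Lemma~\ref{lem:after} applies with any $m\in[9,U(\tau)]$. There are three cases.
\begin{itemize}
\item In rows 1--4, take $m=9.1$, $d_0=1.39$ and $\bar N=0.235$. Then $A(T)^2\le(15-U_*)^2+8.2<\bar A^2$.
\item In row 5 with $\hat v\le1.5$, we have $X(\tau)^2\le16.34$. Take $m=10.95$, $d_0=1.39$ and $\bar N=0.153$. Then $A(T)^2<21.4<\bar A^2$.
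\item In row 5 with $1.5\le\hat v\le2.8$, we have $X(\tau)^2\le20.34$. Then $U\ge10.4$ on $[\hat t,\tau]$, by \eqref{eq:Ut}. This interval has length at least $0.1$, and $\dot\theta\ge4.9(1-\theta^2)$ while $\theta\le0.45$. So $\theta(\tau)\ge0.45$. Take $m=10.4$, $d_0=0.65$ and $\bar N=0.058$. Then $A(T)^2<22.6<\bar A^2$.
\end{itemize}
Since $\sigma'=\lambda A(T)$, part (iii) follows. \qed

\subsection{Proof of Theorem~\ref{thm:main}.}
Define the compact sets
\[
N_1=\{p\in\mathcal R:s_0\le s\le18\},\qquad N_2=\{p\in\mathcal R:18\le s\le s_2\}.
\]
A \emph{crossing} of $N_i$ is a path in $N_i$ that joins its two bounding levels of $s$. By \eqref{eq:s}, any horizontal segment across $\mathcal R$ contains crossings of both sets.

Take a crossing of $N_2$. By Theorem~\ref{thm:fold}(ii) and (iii), it has a subpath along which $\sigma'$ runs from one end of $[s_0-0.035,s_2]$ to the other without leaving it. By Theorem~\ref{thm:return}, the image of this subpath lies in $\mathcal R$. By \eqref{eq:s}, the image contains crossings of both $N_1$ and $N_2$. In the same way, using (i), (ii) and the interval $[17.965,s_2]$, the image of a crossing of $N_1$ contains a crossing of $N_2$.

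By induction, every finite word allowed by $M$ is the itinerary of an orbit segment. By compactness, every $(c_n)\in\Sigma_M$ is realized by a full orbit $(p_n)$ with $p_n\in N_{c_n}$. Let $\mathcal H_a$ be the set of the points $p_0$ of all such orbits. It is compact and $P_a(\mathcal H_a)=\mathcal H_a$.

By (ii), a point with $s=18$ is mapped outside $N_1\cup N_2$. So $\mathcal H_a$ does not meet $N_1\cap N_2$. As $P_a$ is injective, it is a homeomorphism of $\mathcal H_a$. The itinerary map $\mathcal H_a\to\Sigma_M$ is therefore well defined and continuous. It is onto, and it intertwines $P_a$ with the shift. \qed

\section{Conclusions}

For $0.12\le a\le0.206$, the golden-mean dynamics of the R\"ossler system follows from estimates on three kinds of orbits: those with no pulse, a weak pulse and a strong pulse. This replaces the validated integration behind the first row of the entropy table of \cite{WSB}.

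The later rows involve further branches of the return map, made of orbits that complete one or more pulses while $y<0$. Our estimates do not cover those orbits. For these rows the computer-assisted proof of \cite{WSB} remains the only one we know.

\end{document}
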